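\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\title[Regularity of robust homoclinic tangency]{Robust homoclinic tangency of large codimension below the $C^2$ topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37C29, Secondary: 37D05}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\cU{\mathcal{U}}
\def\cG{\mathcal{G}}
\def\cF{\mathcal{F}}
\def\cN{\mathcal{N}}
\def\bw{\mathbf{w}}
\def\eps{\varepsilon}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Diff}{Diff}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{qtn}[thm]{Question}

\begin{document}

\begin{abstract}
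We prove that on a closed manifold of dimension $d\geq 4$,
\begin{enumerate}
\item homoclinic tangency of the largest codimension $\lfloor d/2\rfloor$ can be $C^{1+\alpha}$-robust, for any given $\alpha>0$ if $d$ is odd and any given $\alpha>1/2$ if $d$ is even, and
\item homoclinic tangency of codimension $c\geq 2$ can be $C^1$-robust if and only if $d\geq c^2+2$.
\end{enumerate}
The first result improves Asaoka's theorem on $C^2$-robust tangency. The second shows that $C^{1+\alpha}$ cannot be replaced by $C^1$ in the first.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Homoclinic tangency of large codimension}
Let $M$ be a closed manifold of dimension $d$. A {\it basic set} of a diffeomorphism $f$ of $M$ is a compact, locally maximal, topologically transitive hyperbolic set $\Lambda$. It is a {\it horseshoe} if it is a Cantor set. A point $q\in W^u(p_1)\cap W^s(p_2)$ with $p_1,p_2\in\Lambda$ is a {\it homoclinic tangency of codimension} $c\geq 1$ if
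\[
\dim\bigl(T_qW^u(p_1)\cap T_qW^s(p_2)\bigr)=c.
\]
The number $c$, also called the corank, is at most $d/2$. We say that $\Lambda$ exhibits {\it $C^r$-robust homoclinic tangency of codimension $c$} if its continuation $\Lambda_g$ has such a tangency for all $g$ in a neighborhood of $f$ in $\Diff^r(M)$.

For $c=1$ the role of $r$ is well understood. Newhouse \cite{Ne79} found $C^2$-robust tangency on surfaces, and Moreira \cite{Mo11} proved that tangency on surfaces is never $C^1$-robust. For $d\geq3$ there are $C^1$-robust examples, due to Simon \cite{Si72} and Asaoka \cite{As08}. Bonatti and D\'iaz \cite{BD12} and Li \cite{Li} showed that such examples are abundant, using the blenders introduced in \cite{BD96}.

Barrientos and Raibekas \cite{BR17} (see also \cite{BR21}) obtained $C^2$-robust tangency of every codimension $c\leq\lfloor d/2\rfloor-1$. The remaining codimension was reached by Asaoka.

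\begin{thm}[{Asaoka \cite[Theorem B]{As22}}]\label{thm:Asaoka}
If $d\geq4$, then some $C^\infty$ diffeomorphism of $M$ has a basic set with $C^2$-robust homoclinic tangency of codimension $\lfloor d/2\rfloor$.
\end{thm}

These constructions use blenders for the lift of the diffeomorphism to a Grassmannian bundle. The lift loses one derivative, and this is why they need the $C^2$ topology. To our knowledge, no homoclinic tangency with $c\geq2$ was known to be robust in a weaker topology; see the recent account by Mints and Turaev \cite{MT}. The closest result is due to Barrientos and P\'erez \cite{BP20}. They found $C^1$-robust {\it heteroclinic} tangency of large codimension on certain tori, between hyperbolic sets of different indices.

\subsection{The H\"older topologies}
Our first result lowers the regularity in Theorem \ref{thm:Asaoka}.

\begin{thmA}
Let $2\leq c\leq d/2$ and $0<\alpha<1$. If $d=2c$, assume that $\alpha>1/2$. Then some $C^\infty$ diffeomorphism of $M$ has a horseshoe of unstable index $c$ which exhibits $C^{1+\alpha}$-robust homoclinic tangency of codimension $c$.
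\end{thmA}

The diffeomorphism depends on $\alpha$.

\subsection{The $C^1$ topology}
Our second result determines the codimensions that are possible for $r=1$. Below, $\dim\Lambda$ is the topological dimension.

\begin{thmB}
Let $c\geq2$.
\begin{enumerate}
\item If a basic set $\Lambda$ exhibits $C^1$-robust homoclinic tangency of codimension $c$, then $c^2\leq\dim\Lambda\leq d-2$.
\item If $d\geq c^2+2$ and $c\leq u\leq d-c$, then some $C^\infty$ diffeomorphism of $M$ has a basic set of unstable index $u$ which exhibits $C^1$-robust homoclinic tangency of codimension $c$.
\end{enumerate}
\end{thmB}

By the results quoted above, the condition $d\geq c^2+2$ is also the right one for $c=1$. The two theorems give the following.

\begin{cor}
Let $d\geq4$. The largest codimension of a $C^1$-robust homoclinic tangency on $M$ is $\lfloor\sqrt{d-2}\rfloor$, which is less than $\lfloor d/2\rfloor$. If $d$ is odd and $r\geq1$ is real, then $C^r$-robust homoclinic tangency of codimension $\lfloor d/2\rfloor$ exists on $M$ if and only if $r>1$.
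\end{cor}

Theorem B also shows that a horseshoe never has $C^1$-robust tangency of codimension two or more, whatever $d$ is. On the other hand, Mints and Turaev \cite{MT} proved that tangencies of codimension two are dense in certain $C^1$-open sets of diffeomorphisms, and asked whether density can occur without robustness. In the $C^1$ topology, it therefore can.

One range of parameters is not settled in this paper.

\begin{qtn}
Let $d=2c\geq4$ and $0<\alpha\leq1/2$. Is there $C^{1+\alpha}$-robust homoclinic tangency of codimension $c$?
\end{qtn}

In our proof, the bound $1/2$ appears because an $\alpha$-H\"older curve can fill a square when $\alpha\leq1/2$.

\subsection{Outlines of proofs}
For Theorem A we start from the scheme of \cite{As22}. A horseshoe has one part that controls the stable manifolds and another that controls the unstable ones, and a quadratic map connects them. As in \cite{BR17}, shears in the branches of the horseshoe act as a blender on the slopes of tangent planes. After a $C^{1+\alpha}$ perturbation, however, the lift to the Grassmannian bundle is only H\"older, and the cone conditions of \cite{As22} are lost.

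We choose the rates so that the blenders need only H\"older estimates. They then solve all the equations of tangency except one if $d>2c$, and except two if $d=2c$. The remaining equations are solved by a degree argument. The blenders need to know the solution more and more precisely, so the degree must be localized in smaller and smaller cubes. This is possible if no solution lies on the boundary of a cube, which we arrange by choosing the branches at random. The basic estimate is in Section \ref{sec:bvp} and the proof is in Section \ref{sec:holder}.

Tangency of codimension $c$ is described by $c^2$ equations. In Section \ref{sec:removal} we show that, after a perturbation, the set of homoclinic points has dimension at most $\dim\Lambda$. If $\dim\Lambda<c^2$, the equations can be violated by a small change of the tangent planes alone. For $c\geq2$ such a change can be realized by a $C^1$-small diffeomorphism. This step is an instance of convex integration \cite{Gr}, and we use the corrugations of Nash and Kuiper \cite{Na,Ku}.

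In Section \ref{sec:torus} we prove the second part of Theorem B. The basic set is an Anosov torus of codimension two, placed in a ball by a theorem of Ding, Liu, Wang and Yao \cite{DLWY}. Robustness comes from topological transversality, as in \cite{As08,BP20}.

We use the standard theory of hyperbolic sets \cite{KH,Sh} freely.

\section{A boundary value problem for finite orbits}\label{sec:bvp}
In this section and the next, $|\cdot|$ is the maximum of the absolute values of the entries of a vector or a matrix.

Let $V=V^-\oplus V^+$ be a splitting of a Euclidean space into coordinate subspaces. Let $L=L^-\oplus L^+$ and $B:V^+\to V^-$ be linear maps with
\[
\|L^-\|\leq\theta_-,\qquad \|(L^+)^{-1}\|\leq\theta_+^{-1},\qquad \|B\|\leq1,
\]
and let $\theta_-<\theta<\theta_+$. For a sequence $v=(v_j)_{j=0}^n$ in $V$ we put $\|v\|_\theta=\max_j\theta^{-j}|v_j|$. Consider the equations
\begin{equation}\label{eq:bvp}
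v_0^-=Bv_0^++\xi+h_{-1},\qquad v_{j+1}=Lv_j+h_j\quad(0\leq j<n),\qquad v_n^+=\zeta.
\end{equation}
Let $\bar v$ be the solution when all $h_j$ vanish. It satisfies $\|\bar v\|_\theta\leq|\xi|+\theta^{-n}|\zeta|$. The next lemma is the usual Perron estimate.

\begin{lemma}\label{lem:bvp}
There is $C>0$, depending only on $\theta_-,\theta,\theta_+$, such that the following hold for $0\leq\epsilon\leq1/C$.
\begin{enumerate}
\item If $h_{-1}$ is a given $\epsilon$-Lipschitz function of $v_0$, and $h_j$ is a given $\epsilon$-Lipschitz function of $v_j$ for $j\geq0$, then \eqref{eq:bvp} has a unique solution.
\item If \eqref{eq:bvp} holds with $|h_{-1}|\leq\epsilon|v_0|+\nu$ and $|h_j|\leq\epsilon|v_j|+\nu\theta^j$ for $j\geq 0$, then
\[
\|v-\bar v\|_\theta\leq C(\epsilon\|\bar v\|_\theta+\nu).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The equations are equivalent to the following ones for $w=v-\bar v$:
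\[
w_j^+=-\sum_{i=j}^{n-1}(L^+)^{j-i-1}h_i^+,\qquad
w_j^-=(L^-)^j(Bw_0^++h_{-1})+\sum_{i=0}^{j-1}(L^-)^{j-i-1}h_i^-.
\]
The $\|\cdot\|_\theta$-norm of the right-hand side is at most $C_1\max\{|h_{-1}|,\max_{j\geq0}\theta^{-j}|h_j|\}$, where $C_1=1+(\theta_+-\theta)^{-1}+(\theta-\theta_-)^{-1}$. Put $C=2C_1$. Then (1) follows from the contraction principle, and (2) follows from $\|w\|_\theta\leq C_1(\epsilon\|w\|_\theta+\epsilon\|\bar v\|_\theta+\nu)$.
\end{proof}

\section{Robust tangency in the H\"older topologies}\label{sec:holder}
In this section we prove Theorem A. It suffices to construct a compactly supported example in $\RR^d$. Put $I=[-1,1]$ and
\[
J=\{1,2\}\ \text{ if } d=2c,\qquad J=\{2\}\ \text{ if } d>2c,\qquad k=\#J.
\]

\subsection{Two affine models}
Put $\mu=2^{\alpha/8}$ and $\gamma=(\mu-1)/4$. Choose an integer $m\geq10$ and put $N=2^{d^2}m$. If $k=2$, we take $m$ so large that
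\begin{equation}\label{eq:m}
2(12N)^{1/\alpha}\leq10^{-3}m^2,
\end{equation}
which is possible because $\alpha>1/2$ in this case. Put
\[
\lambda=\frac1{10N},\quad\kappa=\frac\mu\lambda,\quad\theta_1=\mu^4,\quad\theta_2=\mu^{1/2}\kappa,\quad\theta_3=\theta_2^{1/\alpha}.
\]
Then $\mu^3<1.3$, $\theta_1\leq2^\alpha$, and $10N\leq\kappa<\theta_2\leq12N$. Let $0<\beta<\gamma/c$ be a small number, to be fixed in terms of the preceding constants, and put $\Gamma=\max\{2\theta_3,10N/\beta\}$.

We write points of $\RR^d$ as $z=(x,y)\in\RR^c\times\RR^{d-c}$. For $\tau=1,2$, put $\bar\tau=3-\tau$. {\it Model $\tau$} is built on the diagonal matrix $D_\tau$ which multiplies the coordinates by the following {\it rates}:
\begin{itemize}
\item $x_b$ has rate $\mu^{-1}$, except that $x_\tau$ has rate $\lambda$ if $\tau\in J$;
\item $y_\tau$ has rate $\Gamma$, and $y_{\bar\tau}$ has rate $\mu$;
\item $y_a$ with $a\geq3$ has rate $\mu^2$, except that it has rate $\lambda$ if $\tau=1$ and $a>c$.
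\end{itemize}
Thus $D_1$ has $c$ expanding coordinates and $D_2$ has $c$ contracting ones. We {\it mark} one coordinate of rate $\lambda$, namely $x_\tau$ if $\tau\in J$ and $y_{d-c}$ otherwise.

We identify a matrix $A\in\Mat(d-c,c)$ with the $c$-plane $\{y=Ax\}$. The map $D_\tau$ multiplies $A_{ab}$ by the rate of $y_a$ divided by the rate of $x_b$. We call this quotient the rate of $A_{ab}$. In model $\tau$, the coordinates of a pair $(z,A)$ fall into four classes:
\begin{itemize}
\item the {\it stable} ones, whose rate is less than $1$;
\item the {\it strong} ones: $y_\tau$, the row $\tau$ of $A$, and, if $\tau\in J$, the entries $A_{a\tau}$ with $a\geq3$;
\item the {\it critical} entry $A_{\bar\tau\tau}$, present only if $\tau\in J$, whose rate is $\kappa$;
\item the {\it weak} ones, which are all the others, with rates in $\{\mu,\mu^2,\mu^3\}$.
\end{itemize}
The strong entries of $A$ have rates at least $\mu\kappa$. No entry is strong in both models, and the critical entry of one model is strong in the other.

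Each model has at most $d^2$ weak coordinates. We assign to each symbol $i\in\{1,\dots,N\}$ a sign $\varsigma_i(\ell)=\pm1$ for each weak coordinate $\ell$, in such a way that every pattern of signs belongs to at least $m$ symbols. Define
\[
F_{\tau,i}(x,y)=D_\tau(x,\ y-q_{\tau,i}-C_{\tau,i}x)+p_{\tau,i}
\]
by the following data, where all unspecified entries are zero.
\begin{itemize}
\item The marked coordinate of $p_{\tau,i}$ is $\frac12+\frac{i}{3N}$.
\item The $y_\tau$-coordinate of $q_{\tau,i}$ is $-\frac12+\frac{\beta i}{2N}$, and each weak coordinate $\ell$ of $q_{\tau,i}$ is $\gamma\varsigma_i(\ell)$.
\item The critical entry of $C_{\tau,i}$ is $\frac{\beta i}N$, and each weak entry $\ell$ of $C_{\tau,i}$ is $\beta\varsigma_i(\ell)$.
\end{itemize}
The map $F_{\tau,i}$ acts on planes by subtracting $C_{\tau,i}$ from $A$ and then multiplying each entry by its rate.

Put $K_{\tau,i}=I^d\cap F_{\tau,i}^{-1}(I^d)$. Since $\gamma+c\beta+\mu^{-1}<1$, this set crosses $I^d$ in the contracting directions, and its expanding coordinates lie in the interior of $I$. Its image has the same property with the two kinds of directions exchanged. For fixed $\tau$, the sets $K_{\tau,i}$ are separated from each other by the coordinate $y_\tau$, and they lie in $\{|y_\tau+\frac12|\leq\beta\}$. Their images are separated by the marked coordinate, which lies in $(0.5,0.9)$ on them.

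Let $v^s,v^u$ be the contracting and expanding parts of a vector $v$. Then $v'=DF_{\tau,i}v$ satisfies
\[
|v'^s|\leq\mu^{-1}|v^s|,\qquad|v'^u|\geq\mu(|v^u|-c\beta|v^s|).
\]
Hence the cone $\{|v^s|\leq|v^u|\}$ is strictly invariant and expanded under $F_{\tau,i}$, and so is the cone $\{|v^u|\leq|v^s|\}$ under $F_{\tau,i}^{-1}$.

\subsection{The diffeomorphism}
We connect model 2 to model 1 by
\[
T(x,y)=(x,y+\varphi(x)),\qquad\varphi(x)=\bigl(-\tfrac12-15\beta x_2^2,\ \tfrac12+15\beta x_1^2,\ 0,\dots,0\bigr).
\]
This map acts on planes by $A\mapsto A+D\varphi(x)$. Let $K_\sharp$ be the closed $|\cdot|$-ball of radius $1/5$ around the point with $y_2=-1/2$ and all other coordinates zero.

Take another copy of $\RR^d$ with coordinates $(X,Y)\in\RR^{d-c}\times\RR^c$, and signed permutation matrices $P_1,P_2$ as follows. The map $P_1$ sends the contracting coordinates of model 1 to $X$, the marked one to $X_1$, and $y_1$ to $Y_1$. The map $P_2$ sends the contracting coordinates of model 2 to $Y$, the marked one to $Y_1$, and $y_2$ to $X_1$. By changing the sign of some other coordinate, we may assume $\det P_1=\det P_2$. Put
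\[
f=\begin{cases}
P_1F_{1,i}P_1^{-1}&\text{near }P_1(K_{1,i}),\\
P_2F_{2,i}^{-1}P_2^{-1}&\text{near }P_2F_{2,i}(K_{2,i}),\\
P_1TP_2^{-1}&\text{near }P_2(K_\sharp).
\end{cases}
\]
On the three kinds of domains, $Y_1$ lies near $-1/2$, in $(0.5,0.9)$, and in $[-0.2,0.2]$, respectively. On their images, $X_1$ lies in $(0.5,0.9)$, near $-1/2$, and in $[-0.2,0.2]$. So we have orientation-preserving embeddings of disjoint cells with disjoint images. By the disk theorem \cite[Chapter 8]{Hi}, $f$ extends to a compactly supported $C^\infty$ diffeomorphism.

Let $K$ be the union of the $2N$ domains of the first two kinds. By the crossing and cone properties, the maximal invariant set $\Lambda$ of $f$ in $K$ is a horseshoe of unstable index $c$, contained in the interior of $K$ (see \cite[Section 2.3]{As22}). For $g$ close to $f$, a point $q$ whose forward orbit stays in $K$ belongs to $W^s(\Lambda_g)$. A vector at $q$ whose forward iterates stay in the cone $\{|Y|\leq|X|\}$ is tangent to the stable manifold. The symmetric statements hold for backward orbits.

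\subsection{Configurations}
Let $g$ be $C^{1+\alpha}$-close to $f$. The maps $P_1^{-1}gP_1$ on $K_{1,i}$, $P_2^{-1}g^{-1}P_2$ on $K_{2,i}$, and $P_1^{-1}gP_2$ on $K_\sharp$ are $C^{1+\alpha}$-close to $F_{1,i}$, $F_{2,i}$, and $T$. Their actions on pairs $(z,A)$ with $|A|\leq1$ differ from the unperturbed actions by errors $(e(z),\hat e(z,A))$ such that
\begin{equation}\label{eq:error}
\begin{gathered}
|e|,|\hat e|\leq\eps,\qquad|e(z)-e(z')|\leq\eps|z-z'|,\\
|\hat e(z,A)-\hat e(z',A')|\leq\eps(|z-z'|^\alpha+|A-A'|).
\end{gathered}
\end{equation}
Here $\eps\to0$ as $g\to f$. The domains are convex. By composing with Lipschitz retractions and enlarging $\eps$ by a constant factor, we extend the errors to all $(z,A)$ so that \eqref{eq:error} still holds. The unperturbed actions plus these errors are called the {\it extended maps}.

We take $\eps$ small after $\beta$ is fixed. Constants in $O(\beta)$ depend only on $d,c,\alpha,m$, and constants in $O(\eps)$ may also depend on $\beta$.

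A {\it word} $\bw$ of length $n\geq0$ is a sequence of pairs of symbols $(i^1_j,i^2_j)_{0\leq j<n}$. For $t\in I^J$, define $x(t)\in\RR^c$ by $x_\tau(t)=t_\tau/10$ for $\tau\in J$, the other coordinates being zero. A {\it configuration} for $(t,\bw)$ is a pair of sequences $(z^\tau_j,A^\tau_j)_{j=0}^n$, $\tau=1,2$, with the following properties.
\begin{enumerate}
\item[(i)] The extended map for $F_{\tau,i^\tau_j}$ sends $(z^\tau_j,A^\tau_j)$ to $(z^\tau_{j+1},A^\tau_{j+1})$.
\item[(ii)] The extended map for $T$ sends $(z^2_0,A^2_0)$ to $(z^1_0,A^1_0)$.
\item[(iii)] The point $z_0^2$ has $x=x(t)$ and $y_a=0$ for $a\geq3$. The entries of $A^2_0$ which are strong in neither model vanish.
\item[(iv)] The point $z^\tau_n$ has $y_\tau=-1/2$, and the strong entries of $A^\tau_n$ vanish.
\end{enumerate}

These are two problems of the form \eqref{eq:bvp}, with $V^+$ spanned by the strong coordinates.

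The {\it problem for points} concerns $v_j=(z_j^1,z_j^2)$. We take $L=D_1\oplus D_2$ and $(\theta_-,\theta_+)=(\mu^3,2\theta_3)$. The translations, shears and errors go into $h_j$. There is no shear in the row of rate $\Gamma$, so $h_j$ has Lipschitz constant $O(\beta)$. Omitting the time index $0$, conditions (ii) and (iii) read
\begin{gather*}
x^2=x(t),\quad x^1=x(t)+e_x,\qquad y^2_a=0,\quad y^1_a=e_{y_a}\quad(a\geq3),\\
y^1_2=y^2_2+\varphi_2(x(t))+e_{y_2},\qquad y^2_1=y^1_1-\varphi_1(x(t))-e_{y_1},
\end{gather*}
where $e=e(z^2_0)$. This is the first equation of \eqref{eq:bvp}.

Once the points are known, the {\it problem for planes} concerns $v_j=(A_j^1,A_j^2)$. The map $L$ is multiplication by the rates, $(\theta_-,\theta_+)=(\kappa,\mu\kappa)$, and the Lipschitz constant is $\eps$. Condition (ii) reads
\[
A_0^1=A_0^2+D\varphi(x(t))+\hat e(z_0^2,A_0^2).
\]
For an entry which is strong in one model, this equation gives its value in the other model. For the remaining entries, (ii) and (iii) give both values. The term $D\varphi(x(t))$ contributes $3\beta t_\tau$ to the critical entry of model $\tau\in J$, and contributes nothing else.

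By Lemma \ref{lem:bvp}(1), each $(t,\bw)$ has a unique configuration. Solving for the strong coordinates backward, and then for the stable ones forward, we obtain at all times
\begin{equation}\label{eq:apriori}
\begin{gathered}
|y_\tau+\tfrac12|\leq\beta,\qquad|\text{stable coordinates of }z|\leq0.9,\\
\text{strong and stable entries of }A\text{ are }O(\eps).
\end{gathered}
\end{equation}

Let $\sigma(t,\bw)\in\RR^J$ be the vector of critical entries at the final time $n$, divided by $\beta$. Let $\omega(t,\bw)$ be the vector of weak coordinates of both models at time $n$, where those of $z$ are divided by $\gamma$ and those of $A$ by $\beta$. For the empty word, the initial conditions give
\begin{equation}\label{eq:start}
\sigma(t,\emptyset)=3t+O(\eps),\qquad\omega(t,\emptyset)=O(\beta)+O(\eps).
\end{equation}

\begin{lemma}\label{lem:est}
If $\beta$ is small and then $\eps$ is small, the following hold for every word $\bw$ of any length $n$ and all $t,t'\in I^J$.
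\begin{enumerate}
\item If $\bw'$ begins with $\bw$, then at time $n$ the configurations for $(t,\bw)$ and $(t,\bw')$ differ by $O(\beta)$ in $z$ and by $O(\eps)$ in $A$.
\item Let $\bw'$ be $\bw$ followed by one pair $(i^1,i^2)$. Then
\begin{align*}
\bigl|\sigma_\tau(t,\bw')-\kappa\bigl(\sigma_\tau(t,\bw)-i^\tau/N\bigr)\bigr|&\leq0.1&&(\tau\in J),\\
\bigl|\omega_\ell(t,\bw')-r_\ell\bigl(\omega_\ell(t,\bw)-\varsigma_{i^\tau}(\ell)\bigr)\bigr|&\leq0.1,
\end{align*}
where $\ell$ is any weak coordinate of either model $\tau$ and $r_\ell$ is its rate.
\item $|\sigma(t,\bw)-\sigma(t',\bw)|\leq7\theta_2^n|t-t'|^\alpha$.
\item If $|t-t'|\leq2^{1-n}$ and $|\sigma(t,\bw)|,|\sigma(t',\bw)|\leq2$, then
\[
|\omega(t,\bw)-\omega(t',\bw)|\leq1/2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:bvp}(2) to the differences $\Delta z_j$ and $\Delta A_j$, $0\leq j\leq n$, of two configurations. The translations cancel. In the problem for planes, \eqref{eq:error} gives $|h_j|\leq\eps|\Delta A_j|+\eps|\Delta z_j|^\alpha$, and $h_{-1}$ has the same bound as $h_0$.

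(1) For points, $\xi=0$, $\nu=0$, and $|\zeta|\leq\beta$ by \eqref{eq:apriori}. With $\theta=\theta_3$ we obtain $|\Delta z_j|=O(\beta)\theta_3^{j-n}$. In particular, $|\Delta z_j|^\alpha\leq\theta_2^{j-n}$. For planes we take $\theta=\theta_2$, and we have $\xi=0$, $\zeta=O(\eps)$, and $\nu=\eps\theta_2^{-n}$. Hence $\Delta A_n=O(\eps)$.

(2) Combine (1) with the last step of the configuration for $\bw'$. By \eqref{eq:apriori}, the shear contributes $O(\beta)$ to the weak coordinates of $z$. After normalization, the total error is $O(\beta)+O(\eps)$.

(3) Put $\delta=|t-t'|$. Since $\delta\leq2$, we have $\delta\leq2\delta^\alpha$. For points we take $\theta=\theta_1$. We put the differences of $x(t)$ into $\xi$, and those of $\varphi(x(t))$ into $h_{-1}$. Then $\zeta=0$, $\nu=O(\beta)\delta$, and $\bar v$ has only $x$-components, with $\|\bar v\|_{\theta_1}\leq\delta/10$. Hence
\begin{equation}\label{eq:points}
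|\Delta z_j|\leq\theta_1^j\delta,\qquad|\Delta y_j|=O(\beta)\theta_1^j\delta.
\end{equation}
For planes we take $\theta=\theta_2$, and we have $|\xi|=3\beta\delta$, $\zeta=0$, and $\nu=\eps\delta^\alpha$. Therefore
\[
|\Delta A_n|\leq\theta_2^n\bigl(3\beta\delta+O(\eps)\delta^\alpha\bigr)\leq7\beta\theta_2^n\delta^\alpha.
\]

(4) Now $\theta_1^n\delta\leq2$ and $\theta_1^n\delta^\alpha\leq2$. By \eqref{eq:points}, the weak coordinates of $\Delta z_n$ are $O(\beta)$.

For planes we use a different splitting. We move the critical entries into $V^+$, and discard the equations which prescribe their initial values. The difference $\Delta A$ then satisfies \eqref{eq:bvp} with $(\theta_-,\theta,\theta_+)=(\mu^3,\theta_1,\kappa)$, with $\xi=0$, and with $\nu=\eps\delta^\alpha\leq2\eps\theta_1^{-n}$. The vector $\zeta$ has only critical components, and $|\zeta|\leq4\beta$ by assumption. The map $B$ vanishes on such vectors. So $\bar v$ has only critical components, and $\|\bar v\|_{\theta_1}\leq4\beta\theta_1^{-n}$. It follows that the weak entries of $\Delta A_n$ are $O(\eps)$.
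\end{proof}

\subsection{Random choice of the symbols}
We say that $t$ is {\it alive} for $\bw$ if $|\sigma(t,\bw)|\leq2$. Let $\bw'$ be $\bw$ followed by $(i^1,i^2)$. By Lemma \ref{lem:est}(2),
\begin{equation}\label{eq:back}
|\sigma(t,\bw')|\leq3\quad\Longrightarrow\quad\Bigl|\sigma_\tau(t,\bw)-\frac{i^\tau}N\Bigr|\leq\frac{3.1}\kappa<\frac1{2N}\quad(\tau\in J).
\end{equation}
In this case $t$ is alive for $\bw$, and the symbols $i^\tau$ with $\tau\in J$ are determined by $t$ and $\bw$.

Divide $I^J$ into equal closed cubes of side $2^{1-n}$, the {\it cubes of level $n$}. Let $G_n$ be the union of their boundaries. A pair $(\bw,Q)$ of a word of length $n$ and a cube of level $n$ is {\it good} if
\begin{enumerate}
\item[(a)] no point of $\partial Q$ is alive for $\bw$, and $\sigma(\cdot,\bw)$ has non-zero degree on $Q$ over $0$;
\item[(b)] $|\omega(t,\bw)|\leq3$ for every $t\in Q$ which is alive for $\bw$.
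\end{enumerate}

\begin{prop}\label{prop:good}
There are good pairs $(\bw_n,Q_n)$, $n\geq0$, such that $\bw_n$ has length $n$, $\bw_{n+1}$ begins with $\bw_n$, and $Q_{n+1}\subset Q_n$.
\end{prop}

\begin{proof}
The pair $(\emptyset,I^J)$ is good by \eqref{eq:start}. Suppose that $(\bw_n,Q_n)$ is good. By (a), some $t_0\in Q_n$ is alive. For each weak coordinate $\ell$, take $\varsigma(\ell)=\pm1$ with $\varsigma(\ell)\omega_\ell(t_0,\bw_n)\geq0$. For each $\tau$, at least $m$ symbols have these signs in model $\tau$. Choose one of them uniformly at random, independently for $\tau=1,2$. Append this pair to $\bw_n$ to obtain $\bw_{n+1}$.

Let $t\in Q_n$ be alive for $\bw_{n+1}$. It is alive for $\bw_n$ by \eqref{eq:back}. By (b) and Lemma \ref{lem:est}(4), $\varsigma(\ell)\omega_\ell(t,\bw_n)\in[-1/2,3]$. So Lemma \ref{lem:est}(2) gives
\[
|\omega(t,\bw_{n+1})|\leq1.3\cdot2+0.1<3.
\]
Moreover, $|\kappa^{-1}\sigma(\cdot,\bw_{n+1})-\sigma(\cdot,\bw_n)|<2$, while $|\sigma(\cdot,\bw_n)|>2$ on $\partial Q_n$. Hence $\sigma(\cdot,\bw_{n+1})$ has non-zero degree on $Q_n$.

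If some point of $G_{n+1}$ is alive for $\bw_{n+1}$, we stop, and say that the process {\it fails at step $n+1$}. Otherwise, by additivity of the degree, some cube $Q_{n+1}\subset Q_n$ of level $n+1$ forms a good pair with $\bw_{n+1}$. The choices of $t_0$, $\varsigma$ and $Q_{n+1}$ are made by any fixed rule. It remains to show that the probability of ever failing is less than one.

Fix $t\in I^J$. Consider the event that $\bw_n$ is defined and $|\sigma(t,\bw_n)|\leq3$. By \eqref{eq:back}, it forces the choice of $k$ symbols at each of the $n$ steps, given the earlier choices. So its probability is at most $m^{-kn}$.

If $k=1$, then $G_n$ has at most $2^{n+1}$ points. The probability of failing is at most $\sum_{n\geq1}2^{n+1}m^{-n}\leq1/2$.

If $k=2$, then $G_n$ is a union of at most $4\cdot2^n$ segments of length $2$. Put $\varrho=(7\theta_2^n)^{-1/\alpha}$. Since $7^{1/\alpha}<49$, the set $G_n$ contains a $\varrho$-dense subset with at most $8\cdot2^n/\varrho\leq400(2\theta_3)^n$ points. If the process fails at step $n$, then $|\sigma(t,\bw_n)|\leq3$ at one of these points, by Lemma \ref{lem:est}(3). By \eqref{eq:m}, the probability of failing is at most
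\[
\sum_{n\geq1}400\,(2\theta_3m^{-2})^n\leq400\sum_{n\geq1}10^{-3n}<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
Take the pairs of Proposition \ref{prop:good}, and a point $t_n\in Q_n$ which is alive for $\bw_n$. For $j\leq n$, the point $t_n$ lies in $Q_j$ and is alive for $\bw_j$. By (b), Lemma \ref{lem:est}(1) and \eqref{eq:apriori}, the configuration for $(t_n,\bw_n)$ satisfies
\[
|z^\tau_j|\leq0.9,\qquad|A^\tau_j|\leq4\beta\qquad(0\leq j\leq n).
\]
Since $\eps$ is small, $z^\tau_j\in K_{\tau,i}$ and $z^\tau_{j+1}\in F_{\tau,i}(K_{\tau,i})$ for $j<n$ and $i=i^\tau_j$. The initial conditions and \eqref{eq:apriori} give $z_0^2\in K_\sharp$. Thus, along this configuration, the extended maps are the true actions of $g$ and $g^{-1}$.

Let $(z,A)$ be a limit point of $(z_0^1,A_0^1)$ as $n\to\infty$. Let $q=P_1z$, and let $E$ be the image of the plane $A$ under $P_1$. The points $g^j(q)$ lie in $K$ for all $j\geq0$ and all $j\leq-2$. Since $4c\beta<1$, the planes $Dg^j(E)$ lie in $\{|Y|\leq|X|\}$ for $j\geq0$, and in $\{|X|\leq|Y|\}$ for $j\leq-1$. Hence $q$ lies on a stable and an unstable manifold of $\Lambda_g$, and $E$ is tangent to both. The unstable index is $c=\dim E$, so $q$ is a tangency of codimension exactly $c$. This holds for all $g$ in a $C^{1+\alpha}$ neighborhood of $f$.
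\end{proof}

\section{Removal of tangency by $C^1$ perturbation}\label{sec:removal}
In this section we prove the first part of Theorem B. We write $u$ and $s=d-u$ for the unstable and stable indices, and use Euclidean norms. We need the following facts of dimension theory, for compact metric spaces \cite[Chapters III, IV, VI]{HW}.
\begin{enumerate}
\item[(D1)] A finite union of closed sets of dimension at most $n$ has dimension at most $n$. Also, $\dim(X\times Y)\leq\dim X+\dim Y$.
\item[(D2)] A subset of $\RR^n$ with empty interior has dimension at most $n-1$.
\item[(D3)] If a continuous map $X\to Y$ has totally disconnected fibers, then $\dim X\leq\dim Y$.
\item[(D4)] If $\dim X<n$, then every continuous map $X\to\RR^n$ is a uniform limit of continuous maps which do not vanish.
\end{enumerate}

\subsection{The equations of tangency}\label{ss:schur}
Let $c\leq\min\{u,s\}$. Write points of $\RR^d$ as
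\[
(x,x',y,y')\in\RR^c\times\RR^{u-c}\times\RR^c\times\RR^{s-c}.
\]
Let $E_0$ be the $(x,x')$-plane and $F_0$ the $(x,y')$-plane. Let $E$ and $F$ be planes close to $E_0$ and $F_0$. Parametrize $E$ as a graph over $E_0$, and then project along $F$ onto the $(y,x')$-plane. This gives a linear map $(x,x')\mapsto(y,x')$ with blocks $M_{ab}$, $a,b=1,2$, where $M_{22}$ is close to the identity. Put
\[
S(E,F)=M_{11}-M_{12}M_{22}^{-1}M_{21}\in\Mat(c,c).
\]
Then $\dim(E\cap F)\leq c$, with equality if and only if $S(E,F)=0$.

For $P\in\Mat(c,c)$, let $H_P$ be the shear $(x,x',y,y')\mapsto(x,x',y+Px,y')$. Replacing $E$ by $H_PE$ adds $P$ to $M_{11}$ and does not change the other blocks. Hence
\begin{equation}\label{eq:shear}
S(H_PE,F)=S(E,F)+P.
\end{equation}

The next lemma is where $c\geq2$ is essential.

\begin{lemma}\label{lem:corr}
Let $c\geq2$. There are $C,\delta_0>0$ with the following property. Let $W$ be a compact subset of an open set $V\subset\RR^d$. Let $S,N:W\to\Mat(c,c)$ be continuous maps with
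\[
|S|\leq1,\qquad|S-N|\leq\delta\leq\delta_0,\qquad|N|\geq\eta>0.
\]
Then for each $\rho>0$ there is a smooth map $\psi:\RR^d\to\RR^c$, with compact support in $V$, such that
\[
|\psi|,\ |\partial_{(x',y,y')}\psi|\leq\rho,\qquad|\partial_x\psi|\leq C\sqrt\delta,\qquad|S+\partial_x\psi|\geq2^{-c^2}\eta\ \text{ on }W.
\]
\end{lemma}

\begin{proof}
We make the entries of $S$ and $N$ agree one at a time. Each step changes $S$ and $N$ by $O(\sqrt\delta)$, so $|N|\leq3$ throughout if $\delta_0$ is small.

To treat the entry $(a,b)$, choose $a'\neq a$. Identify the entries $(a,b)$ and $(a',b)$ with the real and imaginary parts of a complex number. Put $n=N_{ab}+\mathrm{i}N_{a'b}$ and $e=S_{ab}-N_{ab}$. The Bessel function
\[
J_0(r)=\frac1{2\pi}\int_0^{2\pi}\exp(\mathrm{i}r\cos t)\,dt
\]
decreases from $1$ to $0$ on an interval $[0,r_0]$, and satisfies $1-J_0(r)\geq r^2/8$ there. At points $z\in W$ where $n\neq0$, define $r\in[0,r_0)$ and $w_0$ by
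\[
J_0(r)=\frac{|n|}{|n|+|e|},\qquad w_0(z,t)=n\Bigl(\frac{\exp(\mathrm{i}r\cos t)}{J_0(r)}-1\Bigr).
\]
The function $w_0$ has mean zero in $t$, and $|n+w_0|=|n|+|e|$. Therefore
\[
|n+e+w_0|\geq|n|,\qquad|w_0|\leq|e|+|n|r\leq|e|+\sqrt{8|n||e|}\leq6\sqrt\delta.
\]

Let $w$ be $w_0$ multiplied by a cutoff function of $z$, which equals $1$ where $|n|\geq\eta/2$ and vanishes near $\{n=0\}$. Replace $n$ by $n+e+w(z,t)$ in the matrix $N$. The resulting matrix has norm at least $\sqrt3\,\eta/2$. Indeed, where $|n|\geq\eta/2$ the norm does not decrease, and elsewhere the other entries already give this bound. Using a fine partition of unity in $z$, approximate $w$ on $W$ by a smooth function on $\RR^d\times\RR/2\pi\ZZ$, again denoted by $w$. We can keep the zero mean and the bound $6\sqrt\delta$, make the support compact in $V$, and keep the norm of the above matrix at least $3\eta/4$.

Let the components $a$ and $a'$ of $\psi_{ab}$ be the real and imaginary parts of
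\[
\frac1\nu\int_0^{\nu x_b}w(z,t)\,dt,
\]
and let its other components vanish. As $\nu\to\infty$, both $\psi_{ab}$ and $D\psi_{ab}-w(z,\nu x_b)\,dx_b$ tend to zero uniformly. Fix a large $\nu$. Add $\partial_x\psi_{ab}$ to both $S$ and $N$, and add $e$ to $N_{ab}$. Now $|N|\geq\eta/2$, the entry $(a,b)$ of $S-N$ vanishes, and its other entries are unchanged.

After $c^2$ steps we have $S=N$. The sum $\psi$ of the maps $\psi_{ab}$ has the required properties.
\end{proof}

\subsection{The dimension of the set of homoclinic points}
Let $\Lambda$ be a basic set of $f\in\Diff^1(M)$. Take a compact neighborhood $U$ of $\Lambda$, an open set $U'\supset U$, and a small open neighborhood $\cU$ of $f$. We choose them so that, for $g\in\cU$, the continuation $\Lambda_g$ is the maximal invariant set in $U'$ and lies in the interior of $U$. It is homeomorphic to $\Lambda$. For $n\geq1$, put
\[
X^s_n(g)=\bigcap_{j\geq n}g^{-j}(U)\subset W^s(\Lambda_g),\qquad X^u_n(g)=\bigcap_{j\geq n}g^j(U)\subset W^u(\Lambda_g).
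\]
The set of pairs $(g,q)$ with $q\in X_n^s(g)$ is closed in $\cU\times M$. The tangent plane $E_g^s(q)$ of the stable manifold is continuous on this set. The same holds for $X_n^u(g)$ and $E_g^u(q)$.

We recall the local structure of these sets. Near any of its points, $X_n^s(g)$ is covered by disjoint disks $D^s_z$. They are pieces of preimages, under a fixed iterate of $g$, of the local stable manifolds of the points $z$ of a small compact set $Z^u\subset\Lambda_g\cap W^u_\loc(p)$. In suitable linear coordinates of a chart, these disks are graphs of uniformly Lipschitz maps $\phi_z$ on a closed $s$-dimensional ball. The map $z\mapsto\phi_z$ is H\"older for the $C^0$ norm. This is because $g$ is Lipschitz, and two orbits which stay close for $j$ iterates have local stable manifolds which are exponentially $C^0$-close in $j$. In the same way, $X_n^u(g)$ is locally covered by disks $D^u_{z'}$, with $z'\in Z^s\subset\Lambda_g\cap W^s_\loc(p')$.

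Although $p\neq p'$ in general, $Z^s\times Z^u$ embeds in $\Lambda_g$. Indeed, by transitivity there is $p''\in\Lambda_g$ close to $p'$ such that $g^j(p'')$ is close to $p$ for some large $j$. Slide $Z^s$ along unstable manifolds into $W^s_\loc(p'')$, apply $g^j$, and slide again into $W^s_\loc(p)$. Then use the local product structure at $p$.

\begin{lemma}\label{lem:dim}
Let $g\in\cU$, and let $V'$ be a compact subset of the domain $V$ of a chart. There are diffeomorphisms $h$, with compact support in $V$ and arbitrarily $C^1$-close to the identity, such that
\[
\dim\bigl(h(X_n^u(g))\cap X_n^s(g)\cap V'\bigr)\leq\dim\Lambda.
\]
\end{lemma}

\begin{proof}
Cover $X_n^u(g)\cap X_n^s(g)\cap V'$ by the interiors of finitely many compact sets $W\subset V$, each with a neighborhood where both families of disks are defined. We work in the Baire space of $C^1$ diffeomorphisms $h$ which are close to the identity and are supported in a fixed compact neighborhood, in $V$, of the sets $W$. For such $h$, the set in the statement is covered by the sets $W$.

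Fix $W$. We claim that, for generic $h$, all the sets $h(D^u_{z'})\cap D^s_z\cap W$ are totally disconnected. If so, the natural continuous map
\[
h(X_n^u(g))\cap X_n^s(g)\cap W\to Z^s\times Z^u
\]
has totally disconnected fibers, and the lemma follows from (D3) and (D1).

Let $\chi$ be a H\"older exponent for both families, and fix an integer $\ell>2d/\chi$. Let $\xi$ be one of the $s$ coordinates over which the disks $D_z^s$ are graphs. Take distinct rational numbers $t_1,\dots,t_\ell$ and put $H_i=\{\xi=t_i\}$. Consider the maps $h$ for which no set $h(D^u_{z'})\cap D^s_z\cap W$ meets all the hyperplanes $H_i$. They form an open set, by compactness.

To see that this set is dense, fix $h$. Let $Y\subset(\RR^d)^\ell$ be the set of tuples $(q_1,\dots,q_\ell)$ which lie on one disk $D_z^s$ and satisfy $q_i\in H_i$. Let $Y'$ be the set of tuples which lie on one disk $h(D^u_{z'})$. Their upper box dimensions are at most $d/\chi+\ell(s-1)$ and $d/\chi+\ell u$. So the arithmetic difference $Y-Y'$ has upper box dimension less than $\ell d$, and there are arbitrarily small tuples $(v_1,\dots,v_\ell)\notin Y-Y'$. Compose $h$ with a diffeomorphism, $C^1$-close to the identity, which is the translation by $v_i$ near $W\cap H_i$ for each $i$. The composition belongs to our open set.

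A connected subset of $D^s_z$ with more than one point meets all the $H_i$ for some choice of $\xi$ and $t_1,\dots,t_\ell$. There are countably many choices, so the claim follows from Baire's theorem.
\end{proof}

\subsection{Generic absence of tangency}

\begin{prop}\label{prop:generic}
If $c\geq2$ and $c^2>\dim\Lambda$, then for generic $g\in\cU$ the set $\Lambda_g$ has no homoclinic tangency of codimension $c$ or more.
\end{prop}

\begin{proof}
Put
\[
T_{n,c}(g)=\bigl\{q\in(X_n^u(g)\cap X_n^s(g))\setminus U'\ \big|\ \dim(E_g^u(q)\cap E_g^s(q))\geq c\bigr\}.
\]
This compact set is upper semicontinuous in $g$. Hence $\cG_{n,c}=\{g\in\cU\mid T_{n,c}(g)=\emptyset\}$ is open. An orbit of tangency is not contained in $\Lambda_g$, so it leaves $U'$. If its codimension is at least $c$, it therefore meets $T_{n,c}(g)$ for large $n$. Thus it suffices to show that each $\cG_{n,c}$ is dense.

We use downward induction on $c$. For $c>d/2$ there is nothing to prove. For the inductive step, we show that every $g_0\in\cG_{n,c+1}$ is in the closure of $\cG_{n,c}$.

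Let $q\in T_{n,c}(g_0)$. Its codimension is exactly $c$, and it is not periodic. Choose a small chart $V$ around $q$ in which $E_{g_0}^u(q)=E_0$ and $E_{g_0}^s(q)=F_0$. If $V$ and an open neighborhood $\cN$ of $g_0$ are small, then for all $g\in\cN$:
\begin{itemize}
\item $V\cap U=\emptyset$, and $g^j(V)\cap V=\emptyset$ for $1\leq j\leq n$;
\item the planes $E_g^u$ on $X_n^u(g)\cap V$ and $E_g^s$ on $X_n^s(g)\cap V$ lie in small compact neighborhoods of $E_0$ and $F_0$, on which $S$ is defined and $|S|\leq1/2$.
\end{itemize}
Let $h$ have compact support in $V$. By the first property, the forward orbits of points of $X_n^s(g)\cap V$ and the backward orbits of points of $X_n^u(g)\cap V$ never return to $V$. The same is true for $h\circ g$ in place of $g$. So replacing $g$ by $h\circ g$ does not change $X_n^s\cap V$ and $E^s$, while it replaces $X_n^u\cap V$ and $E^u$ by their images under $h$.

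Fix a compact neighborhood $V'\subset V$ of $q$. We claim that the open set
\begin{equation}\label{eq:local}
\{g\in\cN\mid T_{n,c}(g)\cap V'=\emptyset\}
\end{equation}
is dense in $\cN$. Let $g\in\cN$ and $X=X_n^u(g)\cap X_n^s(g)\cap V'$. By Lemma \ref{lem:dim}, we may assume after a perturbation that $\dim X<c^2$. Put $S(z)=S(E_g^u(z),E_g^s(z))$ for $z\in X$, and let $\delta>0$ be small. By (D4) and Tietze's theorem, $S$ extends continuously to a compact neighborhood $W\subset V$ of $X$, on which $|S|\leq1$ and there is a continuous non-vanishing map $N$ with $|S-N|\leq\delta$. Put $\eta=\min_W|N|$.

Let $\psi_\rho$ be given by Lemma \ref{lem:corr}, and put
\[
h_\rho(x,x',y,y')=(x,x',y+\psi_\rho,y').
\]
This is a diffeomorphism at $C^1$ distance $O(\sqrt\delta+\rho)$ from the identity. Suppose that $T_{n,c}(h_\rho\circ g)\cap V'$ contains a point $h_\rho(z_\rho)$ for a sequence $\rho\to0$. Then $z_\rho\in X_n^u(g)$, $h_\rho(z_\rho)\in X_n^s(g)$, and $h_\rho$ tends uniformly to the identity. So we may assume that $z_\rho$ and $h_\rho(z_\rho)$ converge to the same point of $X$. We also have $|Dh_\rho-H_{\partial_x\psi_\rho}|\leq\rho$. By \eqref{eq:shear} and continuity of the planes,
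\[
0=S\bigl(Dh_\rho E_g^u(z_\rho),E_g^s(h_\rho(z_\rho))\bigr)=S(z_\rho)+\partial_x\psi_\rho(z_\rho)+o(1).
\]
This contradicts the lower bound $2^{-c^2}\eta$, which does not depend on $\rho$. Hence $T_{n,c}(h_\rho\circ g)\cap V'=\emptyset$ for small $\rho$. Since $\delta$ is arbitrary, the claim follows.

The interiors of finitely many sets $V'$ cover $T_{n,c}(g_0)$, and hence cover $T_{n,c}(g)$ for $g$ near $g_0$. Near $g_0$, the intersection of the corresponding sets \eqref{eq:local} is dense and is contained in $\cG_{n,c}$.
\end{proof}

\begin{proof}[Proof of Theorem B(1)]
Proposition \ref{prop:generic} gives $c^2\leq\dim\Lambda$.

Suppose that some $\Lambda\cap W^u_\loc(p)$ has non-empty interior in $W^u_\loc(p)$. By transitivity and the local product structure, this interior contains a point $z$ whose $\omega$-limit set is $\Lambda$. Then $W^u_\loc(f^j(z))\subset\Lambda$ for all large $j$. Taking limits, we obtain $W^u(\Lambda)=\Lambda$. This is impossible, since a tangency lies in $W^u(\Lambda)\setminus\Lambda$.

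So $\dim(\Lambda\cap W^u_\loc(p))\leq u-1$ by (D2), and likewise $\dim(\Lambda\cap W^s_\loc(p))\leq s-1$. The local product structure and (D1) give $\dim\Lambda\leq d-2$.
\end{proof}

\section{$C^1$-robust tangency of large codimension}\label{sec:torus}
In this section we prove the second part of Theorem B. Let $c\geq2$, let $u,s\geq c$, and suppose that $d=u+s\geq c^2+2$. Again it suffices to find a compactly supported example in $\RR^d$.

\subsection{An Anosov torus of codimension two}
We use the following result.

\begin{thm}[{Ding, Liu, Wang and Yao \cite{DLWY}}]\label{thm:DLWY}
Consider the standard embedding $\TT^p\subset\RR^{p+1}\subset\RR^{p+2}$. The automorphisms of $\TT^p$ which extend to compactly supported diffeomorphisms of $\RR^{p+2}$ form a subgroup of finite index in $\mathrm{SL}(p,\ZZ)$.
\end{thm}

\begin{lemma}\label{lem:torus}
There are an embedding $\TT^{d-2}\times\RR^2\subset\RR^d$, a hyperbolic automorphism $\Phi$ of $\TT^{d-2}$ with unstable index $u-1$, and a compactly supported $C^\infty$ diffeomorphism $F$ of $\RR^d$ such that
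\[
F(\vartheta,\xi,\eta)=(\Phi\vartheta,\xi/2,2\eta)\qquad\text{on }\TT^{d-2}\times[-2,2]^2.
\]
\end{lemma}

\begin{proof}
For $n\geq2$, the Pisot polynomial $X^n-X^{n-1}-\dots-1$ has one root outside the unit circle and $n-1$ roots inside it. Block sums of the companion matrices of these polynomials and their inverses give hyperbolic automorphisms with any positive stable and unstable indices. Take one with indices $s-1$ and $u-1$. By Theorem \ref{thm:DLWY}, some power $\Phi$ of it lies in $\mathrm{SL}(d-2,\ZZ)$ and extends to a compactly supported diffeomorphism $F_0$.

Frame the normal bundle of the torus by its normal inside $\RR^{d-1}$ and by the normal of $\RR^{d-1}$. A loop in the torus, pushed off along the second vector, has linking number zero with the torus. The map $F_0$ preserves linking numbers. So its normal derivative $\TT^{d-2}\to\mathrm{GL}^+(2,\RR)$ has winding number zero along every loop, and is homotopic to the constant $\mathrm{diag}(1/2,2)$. By uniqueness of tubular neighborhoods \cite[Chapters 4 and 8]{Hi}, a compactly supported isotopy takes $F_0$ to a map of the required form near the torus. Rescaling $(\xi,\eta)$ finishes the proof.
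\end{proof}

\subsection{A local model of tangency}
We use the coordinates $(x,x',y,y')$ of Section \ref{ss:schur}. Let $y_*$ be the last of the $s$ coordinates $(y,y')$; it differs from $y_1$. Since $d-c-2\geq c(c-1)$, we can choose distinct coordinates $z_{ab}$, for $2\leq a\leq c$ and $1\leq b\leq c$, other than $x_1,\dots,x_c,y_1,y_*$. Define $Q:\RR^d\to\RR^c$ by
\[
Q_1=\frac12\sum_{b=1}^cx_b^2,\qquad Q_a=\sum_{b=1}^cx_bz_{ab}\quad(2\leq a\leq c).
\]
Near the origin, consider two foliated hypersurfaces. The hypersurface $\Sigma^u=\{y_*=0\}$ carries the foliation $\cF^u$ by planes parallel to $E_0$. The hypersurface $\Sigma^s=\{y_1+Q_1=0\}$ carries the foliation $\cF^s$ by fibers of the submersion $(y+Q,x')$. We have $T_0\cF^s=F_0$, and
\[
S(E_0,T_z\cF^s)=\partial_xQ(z)+O(|z|^2).
\]
The hypersurfaces are transverse, and their intersection is tangent to $\{y_1=y_*=0\}$ at the origin. The entries of $\partial_xQ$ are the coordinates $x_b$ and $z_{ab}$, which are independent on this subspace. Therefore the map
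\begin{equation}\label{eq:Psi}
\Psi:\Sigma^u\times\Sigma^s\to\RR^d\times\Mat(c,c),\qquad\Psi(z,z')=\bigl(z-z',\,S(T_z\cF^u,T_{z'}\cF^s)\bigr)
\end{equation}
vanishes at $(0,0)$ and is a submersion there.

\begin{proof}[Proof of Theorem B(2)]
Take $F$ from Lemma \ref{lem:torus} and put $U=\TT^{d-2}\times[-1,1]^2$. The maximal invariant set $\Lambda=\TT^{d-2}\times\{0\}$ in $U$ is a basic set of unstable index $u$. Its local unstable and stable sets are the hypersurfaces $\{\xi=0\}$ and $\{\eta=0\}$. They are smoothly foliated by unstable and stable manifolds.

Put $q_1=(0,0,3/2)$ and $q_2=(0,3/4,0)$. The points $F(q_1)$ and $q_2$ lie in the connected open set $\RR^d\setminus F(U)$. By the disk theorem, we can compose $F$ with a diffeomorphism compactly supported in this set, and obtain $f$ such that $f=F$ on $U$, $f(q_1)=q_2$, and the germ of $f$ at $q_1$ is any prescribed orientation-preserving germ.

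Choose a chart at $q_2$ in which $\{\eta=0\}$ with its stable foliation is $(\Sigma^s,\cF^s)$. Choose the germ of $f$ so that it sends $\{\xi=0\}$ with its unstable foliation to $(\Sigma^u,\cF^u)$. This can be done with the right orientation, since $(\Sigma^u,\cF^u)$ is invariant under a reflection. The points $f^{-j}(q_1)$, $j\geq1$, and $f^j(q_2)$, $j\geq0$, lie in the interior of $U$. So, after shrinking, $\Sigma^u\subset W^u(\Lambda,f)$ and $\Sigma^s\subset W^s(\Lambda,f)$, and the leaves are pieces of unstable and stable manifolds.

Let $g$ be $C^1$-close to $f$. The local stable manifolds of $\Lambda_g$ are images of embeddings, indexed by $\vartheta\in\TT^{d-2}$, which depend continuously on $(g,\vartheta)$ in the $C^1$ topology. For $g=f$ we may take the embedding $(v,\xi)\mapsto(\vartheta+v,\xi,0)$, with $v$ in the stable space of $\Phi$. Evaluating at $v=0$, and applying a fixed number of iterates, we obtain a continuous map $\phi^s_g:\Sigma^s\to W^s(\Lambda_g)$. As $g\to f$, the point $\phi_g^s(z')$ tends to $z'$ and the plane $E_g^s(\phi_g^s(z'))$ tends to $T_{z'}\cF^s$, uniformly in $z'$. Define $\phi_g^u:\Sigma^u\to W^u(\Lambda_g)$ in the same way. Then
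\[
\Psi_g(z,z')=\Bigl(\phi_g^u(z)-\phi_g^s(z'),\ S\bigl(E_g^u(\phi_g^u(z)),E_g^s(\phi_g^s(z'))\bigr)\Bigr)
\]
is continuous and uniformly close to the map $\Psi$ of \eqref{eq:Psi}.

There is a small disk of dimension $d+c^2$ through $(0,0)$ which $\Psi$ maps diffeomorphically onto a neighborhood of zero. By the Brouwer degree, $\Psi_g$ has a zero $(z,z')$ on this disk for all $g$ in a $C^1$ neighborhood of $f$. The point $\phi_g^u(z)=\phi_g^s(z')$ is a homoclinic tangency of $\Lambda_g$ of codimension exactly $c$.
\end{proof}

\end{document}
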